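\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[The decay threshold for the Poisson equation]
{The exact decay threshold\\ for the Poisson equation on manifolds\\ with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which decay of the source is needed to solve the Poisson equation, with polynomial growth, on all complete non-compact manifolds of dimension $n\geq3$ with non-negative Ricci curvature. If the non-increasing function $k$ is integrable, every source bounded by $k(r)$ admits a Lipschitz solution. If it is not, there are a manifold and a source $0\le f\le k(r)$ for which no solution has polynomial growth; any prescribed subexponential growth can be excluded as well. Polynomial solvability fails even under Euclidean volume growth, and in dimension three it can fail for $\Delta u=1$. On surfaces it always holds.
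\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Malgrange \cite{mal}, on a connected non-compact Riemannian manifold $(M,g)$ the Poisson equation
$$
\Delta u=f
$$
has a solution for every smooth $f$. The theorem says nothing about the size of $u$, which is what geometric applications need. The real problem is therefore to find the decay of $f$ that guarantees a solution of controlled growth. We denote by $r$ the distance from a fixed point $p\in M$.

For $\ricc\geq0$ the basic result is due to Ni-Shi-Tam \cite{nst}. They solve the equation, with estimates, when the averages of $|f|$ on the balls $B_r(p)$ are integrable in $r$. This corresponds to a decay of order $r^{-1-\eps}$. The same decay suffices on manifolds with positive spectrum and Ricci curvature bounded below, by Munteanu-Sesum \cite{ms} and Munteanu-Sung-Wang \cite{msw1}; see also \cite{cmp1}. Catino-Monticelli-Punzo \cite{cmp2} and Munteanu-Sung-Wang \cite{msw2} treat flat and negatively curved spaces together, by means of weighted Poincar\'e inequalities. For the Hardy weight $Cr^{-2}$ their criteria ask for a decay slightly faster than $r^{-2}$.

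Such conditions are called sharp because, without them, the Green potential diverges on model spaces, or slowly growing solutions disappear. This does not show that controlled solutions cease to exist. On $\RR^n$ one can subtract Taylor polynomials from the Newtonian kernel, and so every $f$ of polynomial growth has a solution of polynomial growth. Harmonic functions of polynomial growth have a well developed theory when $\ricc\ge0$ \cite{cm,ding,xu}, and one may expect that a similar correction removes the decay assumption in \cite{nst}. We prove that the assumption cannot be weakened at all.

\begin{theorem}\label{teo1}
Let $n\geq 3$ and let $k:[0,\infty)\to(0,\infty)$ be non-increasing.
\begin{itemize}
\item[(a)] Suppose $\int_0^\infty k<\infty$. On every complete non-compact $n$-manifold with $\ricc\geq0$, and for every locally H\"older continuous $f$ with $|f|\leq k(r)$, the equation $\Delta u=f$ has a classical solution with bounded gradient.
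\item[(b)] Suppose $\int_0^\infty k=\infty$. Let $\Phi\geq1$ be non-decreasing, with $\log\Phi(r)=o(r)$. There are a complete metric with $\ricc\geq0$ on $\RR^3\times\mathbb T^{n-3}$ and a smooth function $0\leq f\leq k(r)$ such that no solution of $\Delta u=f$ is $O(\Phi(r))$.
\end{itemize}
\end{theorem}

Part (a) is a pointwise variant of the theorem of Ni-Shi-Tam; the new statement is (b). Taking $\Phi=e^{\sqrt r}$, we see that the bound $|f|\le k(r)$ guarantees a solution of polynomial growth \emph{if and only if} $k$ is integrable. For instance, the decay $1/(r\log^2 r)$ always gives a solution of at most linear growth, while the decay $1/(r\log r)$ may force almost exponential growth along a sequence of radii.

The obstruction survives under Euclidean volume growth, that is, when $\vol(B_r(p))\geq r^n/C$.

\begin{theorem}\label{teo2}
{\rm(a)} If $k$ is as in Theorem \ref{teo1}{\rm(b)}, there are a complete metric on $\RR^3$, with $\ricc\geq0$ and Euclidean volume growth, and a smooth function $0\leq f\leq k(r)$ such that $\Delta u=f$ has no solution of polynomial growth.

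{\rm(b)} For every $n\geq3$ there are a complete metric on $\RR^n$, with $\ricc\geq0$ and Euclidean volume growth, and a bounded smooth $f$ such that $\Delta u=f$ has no solution of polynomial growth.
\end{theorem}

Even the Euclidean function $|x|^2$ may have no counterpart.

\begin{theorem}\label{teo3}
There is a complete metric on $\RR^3$, with $\ricc\geq0$ and Euclidean volume growth, for which no solution of $\Delta u=1$ has polynomial growth. If the volume condition is dropped, one can exclude the growth $O(\Phi(r))$ for any given $\Phi$ as in Theorem \ref{teo1}{\rm(b)}.
\end{theorem}

Three is the lowest dimension in which this can happen.

\begin{proposition}\label{prop-surf}
On a complete non-compact surface with non-negative curvature, the equation $\Delta u=f$ has a solution of polynomial growth for every locally H\"older continuous $f$ of polynomial growth.
\end{proposition}

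\begin{rem}
By \cite{min}, the manifolds of Theorem \ref{teo2} satisfy a Hardy inequality, so they belong to the class studied in \cite{cmp2}. We do not settle whether the source in Theorem \ref{teo2}{\rm(b)} can be taken to decay when $n\geq4$. Nor do we settle whether some faster growth bound is valid for bounded sources on all manifolds with $\ricc\geq0$.
\end{rem}

Our counterexamples rest on duality. We construct test functions $\varphi$ for which $\int\varphi f$ is much larger than $\int|\Delta\varphi|\,\Phi$. Over a very long range of scales $\varphi$ is the potential of a dipole and has size $r^{-2}$, so that $\int\varphi f$ is comparable to $\int k$. Further out the geometry changes and makes $\varphi$ so small that it can be cut off. To reach the exact threshold, the lower bound $r^{-2}$ must hold with a constant independent of the length of the range. This requires regions that split off a line up to errors \emph{summable over the scales}.

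Several ingredients have earlier sources. Slowly varying cross-sections with $\ricc\ge0$ go back to Perelman \cite{per} and Colding-Naber \cite{cn}. Our almost splitting regions are in the spirit of the higher-dimensional example of Kasue-Washio \cite{kw}. Fitting the coefficients of an equation to a solution that changes frequency is the method of Pli\'s \cite{plis} and Miller \cite{mil}; see also \cite{klp}. Under $\ricc\geq0$, eigenvalue crossings were recently used to disprove Yau's dimension comparison \cite{oai} and the frequency conjecture of Colding-Minicozzi \cite{km}. Kalaj-Mitrovi\'c \cite{km} also absorb small errors into the metric, as we do in Step 5 of Proposition \ref{prop-pump}. These two papers concern entire harmonic functions. To our knowledge, the failure of polynomial solvability for the Poisson equation is new.

Section \ref{sec-prel} introduces the metrics we use, and Section \ref{sec-grad} proves Theorem \ref{teo1}(a). In Section \ref{sec-dip} we build the almost splitting regions and estimate the dipole from below. Section \ref{sec-cut} gives two ways of cutting it off. The proofs of the theorems are completed in Section \ref{sec-proofs}, and surfaces are treated in Section \ref{sec-surf}.

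\section{Preliminaries}\label{sec-prel}

\subsection{Curvature formulas}
Let $h_t$ be a family of metrics on $\Sp$, with Gauss curvature $K_h$. For some $R>0$ put
$$
g=d\rho^2+\rho^2h_t,\qquad t=\log(\rho/R),\qquad B=\tfrac12h^{-1}\dot h,
$$
where a dot denotes $\partial_t$. The level sets of $\rho$ have shape operator $(I+B)/\rho$. By the Riccati, Gauss and Codazzi equations, the blocks of $\rho^2\ricc$ in an orthonormal frame are
\begin{equation}\label{ric}
\begin{aligned}
\text{radial:}&\quad-\tr(\dot B+B+B^2),\\
\text{tangential:}&\quad(K_h-1)I-\dot B-B-(\tr B)(I+B),\\
\text{mixed:}&\quad\dv_hB-d\tr B.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{lap}
\rho^2\Delta_g=\partial_t^2+(1+\tr B)\partial_t+\Delta_h .
\end{equation}

\subsection{A family of metrics on the sphere}
Let $z\in[-1,1]$ be the height and $\theta$ the longitude on $\Sp$, and let $w=1-z^2$. A function is called \emph{odd} if the antipodal map changes its sign. For $0<b\leq\frac1{16}$ and $m\geq0$ set
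$$
F=(1+mw)^{-1/2},\qquad W=b+(1-b)F,\qquad Q=wW,
$$
$$
\gamma_{b,m}=Q^{-1}dz^2+Q\,d\theta^2,\qquad \Theta=F+mF^3 .
$$
For $m=0$ we get the round metric $\gamma_0$. The tensor $\gamma_{b,m}-\gamma_0$ is smooth, because $(W-1)/w$ and the form $w\,d\theta$ are smooth. The area form of $\gamma_{b,m}$ is always $dz\,d\theta$. As $m\to\infty$, the cone over $b\gamma_{b,m}$ tends to the product of a line and a flat two-dimensional cone.

\begin{lemma}\label{lem-sphere}
Let $G=wF$, and let a prime denote $\partial_w$. Then
\begin{gather}
K_{\gamma_{b,m}}\geq b+\tfrac{1-b}4\,\Theta,\qquad Q\leq w,\qquad Q\leq b+(1+m)^{-1/2},\label{K}\\
(1+m)^{-1/2}\leq F\leq\big((1+m)w\big)^{-1/2},\qquad (1+m)^i|\partial_m^iF|\leq F\quad(i=1,2),\label{F}\\
(1-G')^2\leq 2w\Theta/F,\qquad(1+m)^2(\partial_mG')^2\leq w\Theta .\label{G}
\end{gather}
\end{lemma}

\begin{proof}
We have $G'=F^3(1+\frac{mw}2)\geq\frac F2$ and $-G''=mF^5(1+\frac{mw}4)\geq\frac14mF^3$. The curvature is
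$$
-\tfrac12Q_{zz}=b+(1-b)(G'-2z^2G'')\geq b+\tfrac{1-b}2(F+z^2mF^3).
$$
Since $F\geq wmF^3$, the last bracket is at least $\max\{F,mF^3\}\geq\Theta/2$. The rest of \eqref{K} holds because $F\le1$ and $Q$ increases with $w$. The bounds \eqref{F} follow from $(1+m)w\leq1+mw\leq1+m$. For \eqref{G}, use $0\leq1-G'\leq\min\{1,mw\}$, $|\partial_mG'|\leq wF^3$ and $(1+m)F^4\leq\Theta$.
\end{proof}

\subsection{Conical metrics}
A smooth metric on $\RR^3$ is called \emph{conical, with aperture} $c\in(0,\frac1{16}]$, if it has $\ricc\geq0$, is invariant under $x\mapsto-x$, and for large $|x|$ equals
$$
d\rho^2+c\rho^2\gamma_0,\qquad\text{where $\rho-|x|$ is a non-negative constant.}
$$
A metric $d\rho^2+a(\rho)^2\gamma_0$ has non-negative curvature if $a$ is concave and $0\leq a'\leq1$. In particular there is a conical metric with aperture $\frac1{16}$.

If $h_t=c(t)\gamma_0$ and $\sigma=\dot c/(2c)\in(-1,0]$, then $a=\rho\sqrt c$ and $a'=(1+\sigma)\sqrt c$. Concavity of $a$ means $\dot\sigma+\sigma+\sigma^2\leq0$. Suppose that such a metric has been defined up to $\rho=\rho_1$. We can continue $a$ as a smooth concave function which is linear for $\rho\geq\rho_1+1$, with any slope in $(0,a'(\rho_1))$. After a non-negative shift of $\rho$ the end is a cone, whose aperture is the square of that slope. We call this operation \emph{closing} the metric.

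\section{Gradient estimate for integrable decay}\label{sec-grad}

In this section $M$ is complete and non-compact, with $\ricc\geq0$ and dimension $n\ge2$. We write $B_R=B_R(p)$, and constants depend only on $n$. We use the following standard facts \cite{li,dwz}. If $\Delta v=f$ in $B_{2R}(x)$, then
\begin{equation}\label{grad}
R\sup_{B_R(x)}|\nabla v|\leq C\sup_{B_{2R}(x)}\big(|v|+R^2|f|\big).
\end{equation}
If in addition $v\geq0$, then $\sup_{B_R(x)}v\leq C(\inf_{B_R(x)}v+R^2\sup|f|)$. Non-negative subharmonic functions satisfy the mean value inequality. Volume is doubling, and $\vol(B_R)/\vol(B_r)\leq CR/r$ for $r\geq R$.

\begin{lemma}\label{lem-lip}
If $f$ is H\"older continuous, supported in $B_R$, and $|f|\leq1$, then $\Delta v=f$ has a solution on $M$ with $|\nabla v|\leq CR$.
\end{lemma}

\begin{proof}
We may assume $f\geq0$. Let $T\geq4R$ and let $\Omega\supset B_{2T}$ be a bounded smooth domain. Solve $\Delta v=f$ in $\Omega$ with $v$ constant on $\partial\Omega$, and normalize by $\min v=0$. The minimum is attained in $\overline B_R$ and the maximum on $\partial\Omega$. The Harnack inequality gives $v\leq CR^2$ in $B_{4R}$, so $|\nabla v|\leq CR$ in $B_{2R}$.

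Let $2R\leq r=r(x)\leq T$ and $\ell=\sup_{B_{r/4}(x)}v$. As $v$ is harmonic in $B_{r/2}(x)$, we have $\ell\leq Cv(x)$. Testing the equation with $(\ell-v)_+$ gives $\int_{\{v\leq\ell\}}|\nabla v|^2\leq\ell\,\vol(B_R)$. Since $|\nabla v|^2$ is subharmonic in $B_{r/2}(x)$,
$$
|\nabla v(x)|^2\leq Cv(x)\frac{\vol(B_R)}{\vol(B_r)}\leq Cv(x)\frac Rr .
$$
Integrating this bound for $\nabla\sqrt v$ along a minimal geodesic from $p$, we get $v(x)\leq CRr$. Hence $|\nabla v|\leq CR$ in $B_T$. Now let $T\to\infty$ along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}{\rm(a)}]
By a partition of unity write $f=\sum_{j\geq0}f_j$, where $|f_j|\leq|f|$, $f_0$ is supported in $B_2$, and $f_j$ is supported in $B_{2^{j+1}}\setminus B_{2^{j-1}}$ for $j\ge1$. Lemma \ref{lem-lip} gives solutions of $\Delta v_j=f_j$ with
\begin{equation}\label{vj}
v_j(p)=0,\qquad|\nabla v_j|\leq C2^j\sup|f_j| .
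\end{equation}
Since $\sum2^jk(2^{j-1})<\infty$, the sum $u=\sum v_j$ has the required properties.
\end{proof}

\section{Dipole estimates}\label{sec-dip}

\subsection{Almost splitting regions}
Fix a smooth non-decreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta(t)+\vartheta(-t)=1$. Take a conical metric with aperture $c_0$, and choose $R$ so large that $\{t\geq-1\}$ lies in its conical end. For small $\eps>0$ and $L\geq10$, define on $[-1,L]$
$$
\chi_L=\vartheta(t-3)\,\vartheta(L-3-t),\qquad\tau=\chi_L\,\frac{t(L-t)}L,\qquad\eta=(1+\eps\tau)^{-3/2},
$$
$$
m=\eta^{-2}-1,\qquad\sigma=-\eps^{3/2}\vartheta\eta,\qquad c(t)=c_0\exp\Big(2\int_{-1}^t\sigma\Big).
$$
Let $g_L$ be the metric on the ball $\{t\leq L\}$ which is the given one for $t\leq-1$, and has
$$
h_t=c(t)\,\gamma_{c(t),m(t)}\qquad\text{for }-1\leq t\leq L.
$$
The cross-sections $h_t$ are round for $t\leq2$ and for $t\geq L-2$. On $\{t\le2\}$ the metric does not depend on $L$. In this section, constants are independent of $L$. We have $|\dot\tau|+|\ddot\tau|\leq C$, and $\tau\geq\frac12\min\{t,L-t\}$ on $[4,L-4]$. Therefore
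\begin{equation}\label{sum}
\int_{-1}^L\eta\,dt\leq\frac C\eps,\qquad c_0e^{-C\sqrt\eps}\leq c\leq c_0 .
\end{equation}

\begin{lemma}\label{lem-ric}
If $\eps\leq\eps_0(c_0)$, then $g_L$ has $\ricc\geq0$ for every $L$. Moreover,
$$
\rho^2\ricc\geq\tfrac12\eps^{3/2}\eta\,g_L\qquad\text{for }1\leq t\leq L .
$$
\end{lemma}

\begin{proof}
On $[-1,1]$ the cross-sections are round and $\dot\sigma+\sigma+\sigma^2\leq0$. Let $t\geq1$. In this proof $C$ depends only on $c_0$. The function $\nu=\dot m/(1+m)=3\eps\dot\tau/(1+\eps\tau)$ satisfies
$$
\nu^2\leq C\eps^2\eta,\qquad|\dot\nu|\leq C\eps,\qquad\dot\sigma=-\tfrac12\nu\sigma .
$$
By \eqref{F}, $\eta\leq F\leq\Theta$ and $|\dot F|\le|\nu|F$, and also
\begin{equation}\label{Fdot}
|\dot F|+|\ddot F|+|\dot c|+|\ddot c|\leq C\eps F .
\end{equation}
In the coordinates $(z,\theta)$ we have $B=\sigma I+\operatorname{diag}(-\beta,\beta)$, where $\beta=\dot W/(2W)$. Since $W\geq c$,
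$$
|\beta|+|\dot\beta|\leq C\eps F,\qquad\beta^2\leq C(\sigma^2+\nu^2)\leq C\eps^2\eta .
$$

Now use \eqref{ric}. For small $\eps$ the radial block is
$$
-2(\dot\sigma+\sigma+\sigma^2+\beta^2)\geq\eps^{3/2}\eta .
$$
By \eqref{K}, $K_h-1\geq3\Theta$. So the tangential block is at least $3\Theta-C\eps F\geq\Theta$. The mixed block has only a $z$-component, equal to $-(cQ)^{-1/2}(Q\beta)_z=-\dot Q_z/(2\sqrt{cQ})$. Here
$$
\dot Q_z=-2z\big(\dot c\,(1-G')+(1-c)\,\dot m\,\partial_mG'\big).
$$
By \eqref{G}, the square of the mixed block is at most $C(\sigma^2/F+\nu^2)\Theta\leq C\eps^2\eta\,\Theta$. For small $\eps$ this is at most $\frac14\eps^{3/2}\eta\,\Theta$, and the lemma follows.
\end{proof}

\subsection{Pointwise estimate}
From now on $\eps$ is small and fixed.

\begin{lemma}\label{lem-low}
There are $\kappa>0$ and $L_0\geq4$, independent of $L$, with the following property. If $U$ is harmonic and non-negative on $\{1\leq t\leq L,\ z\geq0\}$, and $U=z$ for $t=1$, then
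$$
U\geq\kappa e^{-2t}\qquad\text{for }z\geq\tfrac14,\quad1\leq t\leq L-L_0 .
$$
\end{lemma}

\begin{proof}
Let $Z(t,z)=\int_0^z(c/W)\,dz'$. Then $\Delta_hZ=c^{-1}(QZ_z)_z=-2z$. We have $c\leq c/W\leq1$ and $1-c/W\leq CF$. By \eqref{Fdot}, the first two $t$-derivatives of $c/W$ are bounded by $CF$. By \eqref{F}, $\int_0^zF\leq\eta\arcsin z\leq2\eta z$ for $z\ge0$. Hence, for $z\geq0$,
$$
cz\leq Z\leq z,\qquad(z-Z)+|\dot Z|+|\ddot Z|\leq C\eta z .
$$
For $A>0$ let $y(t)=\exp(-2t-A\int_1^t\eta)$ and $P=2+A\eta$. Using \eqref{lap}, $\sigma\leq0$ and $|\dot\eta|\leq\eta$, we find
\begin{align*}
\frac{\rho^2\Delta(yZ)}y&=\big(P^2-A\dot\eta-(1+2\sigma)P\big)Z+(1+2\sigma-2P)\dot Z+\ddot Z-2z\\
&\geq(2A\eta+A^2\eta^2)Z-C(1+A\eta)\eta z\\
&\geq(cA-C)(1+A\eta)\eta z .
\end{align*}
Fix $A$ so large that this is non-negative. The subharmonic function $yZ-y(L)$ is at most $U$ on each of the boundary pieces $t=1$, $t=L$ and $z=0$. Hence $U\geq yZ-y(L)$. Since $y(L)\leq e^{-2(L-t)}y(t)$, for a suitable $L_0$ we obtain $U\geq cy/8$ in the stated region. Finally, $y\geq e^{-CA/\eps}e^{-2t}$ by \eqref{sum}.
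\end{proof}

\subsection{Integral estimate}
Fix a cutoff $\chi_0(t)$, equal to $0$ for $t\leq\frac54$ and to $1$ for $t\geq\frac74$. We call $\varphi\in C_c^\infty(\RR^3)$ a \emph{truncated dipole} if it is odd, vanishes for $t\leq1$, and equals $\chi_0U$ for $1\leq t\leq L$. Here $U$ is required to be odd, $g_L$-harmonic and independent of $\theta$, with $U=z$ for $t=1$ and $0\leq U\leq1$ for $z\geq0$.

Fix also a smooth $\zeta(z)\not\equiv0$, supported in $[\frac14,\frac12]$, with $0\leq\zeta\leq1$.

\begin{proposition}\label{prop-gain}
Let $q(t)\geq0$ be smooth, with $\int_1^\infty qe^t\,dt=\infty$, and put $f=q\chi_L\zeta$. Let $\Phi\geq0$ be non-decreasing and let $j\geq1$. If $L$ is large enough, every truncated dipole satisfies
$$
\int\varphi f\,dV\geq j\Big(1+\int_{\{t\leq L\}}|\Delta\varphi|\,\Phi(|x|)\,dV\Big).
$$
\end{proposition}

\begin{proof}
On the right only the region $\frac54\leq t\leq\frac74$ contributes. Since $|U|\leq1$, interior estimates bound the integral independently of $L$ and $U$. On the other hand, $dV=cR^3e^{3t}dt\,dz\,d\theta$. By Lemma \ref{lem-low}, the left side is at least a fixed positive multiple of $\int_4^{L-L_0}qe^t\,dt$, which tends to infinity.
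\end{proof}

\section{Cutting off the dipole}\label{sec-cut}

Now $L$ is fixed. Let $\Sigma$ be the sphere $\{t=1\}$ and let $\mathcal E$ be the exterior of the ball $\{t\leq L\}$. Near $\partial\mathcal E=\{\rho=\rho_1\}$ we have $g_L=d\rho^2+a^2\gamma_0$, with $a$ concave and $a'>0$. We look for a conical extension of $g_L$ and a truncated dipole such that
\begin{equation}\label{small}
\int_{\mathcal E}|\Delta\varphi|\,\Phi(|x|)\,dV\leq1 .
\end{equation}

\subsection{Almost cylindrical regions}

\begin{proposition}\label{prop-cyl}
If $\Phi\ge1$ is non-decreasing and $\log\Phi(r)=o(r)$, then \eqref{small} can be achieved.
\end{proposition}

\begin{proof}
For large $D$, close the metric with slope $1/D$. Then $a(\rho_1)\leq a\leq a_*:=a(\rho_1)+2$ on $[\rho_1,\rho_1+D]$. Let $U$ be harmonic between $\Sigma$ and $\{\rho=\rho_1+D\}$, with boundary values $z$ and $0$. By symmetry $U$ is independent of $\theta$ and odd in $z$. Hence $0\leq U\leq1$ for $z\geq0$.

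For $0\le z\le1$, the function $S=1+2z-\frac12z^2$ satisfies $1\leq S\leq\frac52$ and
$$
\Delta_{\gamma_0}S=-1-4z+3z^2\leq-\tfrac25S .
$$
As $a'\geq0$, the function $S\,e^{-(\rho-\rho_1)/(2a_*)}$ is superharmonic on $\{\rho_1\leq\rho\leq\rho_1+D,\ z\geq0\}$. So it bounds $U$ from above there. Let $\varphi$ be $\chi_0U$, cut off in $D-2\leq\rho-\rho_1\leq D-1$. By interior estimates, the integral in \eqref{small} is at most $Ce^{-D/(2a_*)}\Phi(\rho_1+D)$, with $C$ independent of $D$. This tends to zero as $D\to\infty$.
\end{proof}

\subsection{Transfer to high frequencies}
The previous construction destroys Euclidean volume growth. To preserve it, we turn the dipole into a multipole of high order. Let $P_l$ denote the Legendre polynomials.

\begin{lemma}\label{lem-path}
Let $N\geq3$ be odd. There are a smooth function $m(s)\geq0$ and a smooth family of odd eigenfunctions $\psi_s\not\equiv0$ of $\gamma_{1/16,\,m(s)}$, $0\leq s\leq1$, such that
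$$
(m,\psi_s)=(0,z)\quad\text{for }s\leq\tfrac14,\qquad(m,\psi_s)=(0,P_N(z))\quad\text{for }s\geq\tfrac12 .
$$
\end{lemma}

\begin{proof}
It suffices to join $P_l$ to $P_{l+2}$ for odd $l$, since paths can be concatenated smoothly by stopping at the junctions.

Let $\lambda'(m)$ be the lowest eigenvalue of $\gamma_{1/16,m}$ on functions of the form $v(z)\cos l\theta$. Let $\lambda''(m)$ be the $(l+2)$-th non-zero eigenvalue on functions of $z$ alone. By Sturm-Liouville theory each is simple in its class. So both depend smoothly on $m$, together with suitably normalized eigenfunctions. These eigenfunctions are odd, since they are odd for $m=0$.

We have $\lambda'(0)=l(l+1)<\lambda''(0)$. By \eqref{K} and the min-max principle,
$$
\lambda''(m)\leq(l+2)(l+3)<16l^2,\qquad\liminf_{m\to\infty}\lambda'(m)\geq\liminf_{m\to\infty}\frac{l^2}{\max Q}\geq16l^2 .
$$
Hence $\lambda'(m_l)=\lambda''(m_l)$ for some $m_l$. Start by rotating $P_l$, inside its eigenspace at $m=0$, into the eigenfunction of $\lambda'(0)$. Follow this branch up to $m_l$, and rotate there into the eigenfunction of $\lambda''(m_l)$. Then follow the second branch back to $m=0$.
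\end{proof}

\begin{proposition}\label{prop-pump}
If $\Phi(r)=r^j$, then \eqref{small} can be achieved with an aperture arbitrarily close to $a'(\rho_1)^2$.
\end{proposition}

\begin{proof}
First close $g_L$ with an aperture $c_1$ close to $a'(\rho_1)^2$. In this proof $\rho$ and $t$ refer to the new cone, which contains $\{t\geq-1\}$. Fix a small $\delta\in(0,\frac1{10})$ and an odd $N>2j+2$. We use a new parameter, again called $\eps$, which tends to zero. All $O(\cdot)$ estimates hold together with their derivatives in $t$ and on $\Sp$, uniformly in $\eps$.

\smallskip
\emph{Step 1: the metric.} With the path of Lemma \ref{lem-path}, put
$$
h_s=c_1e^{-2\delta s}\gamma_{1/16,\,m(s)}.
$$
Its curvature is greater than $1$, by \eqref{K}. Write $\Delta_{h_s}\psi_s=-\lambda\psi_s$ and $\lambda=\mu(\mu-1)$ with $\mu>0$. Then $\mu\geq2$ by Lichnerowicz's bound, and $\mu\geq N$ for $s\geq\frac12$.

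The operator $\Delta_{h_s}+\lambda+i\psi_s^2$ is invertible. Indeed it has index zero, and an element $\xi$ of its kernel satisfies $\int\psi_s^2|\xi|^2=0$, so it vanishes on a dense set. Define real functions $\xi_1,\xi_2,\omega$ by
$$
(\Delta_{h_s}+\lambda+i\psi^2)(\xi_1+i\xi_2)=(2\mu-1)\partial_s\psi,\qquad\omega=-\psi\,\xi_2/\lambda .
$$
They are smooth in $s$ and vanish for $s\notin(\frac14,\frac12)$. The function $\xi_1$ is odd and $\omega$ is even. Taking real parts,
\begin{equation}\label{corr}
(\Delta_{h_s}+\lambda)\xi_1+\lambda\omega\psi+(1-2\mu)\partial_s\psi=0 .
\end{equation}
Put $s=\eps t$ and $g_\eps=d\rho^2+\rho^2H_t$, where
$$
H_t=c_1\exp\Big(-2\delta\eps\int_{-1}^t\vartheta\Big)\gamma_0\ \text{ on }[-1,1],\qquad H_t=e^{\eps\omega}h_s\ \text{ on }[1,1/\eps].
$$
The two formulas fit together smoothly, and $\ricc\geq0$ on $[-1,1]$. For $t\geq1$ we have $B=O(\eps)$, $\dot B=O(\eps^2)$ and $\tr B=-2\delta\eps+\eps^2\partial_s\omega$. So in \eqref{ric} the radial block is $2\delta\eps+O(\eps^2)$, the tangential block is uniformly positive, and the mixed block is $O(\eps)$. Thus, for small $\eps$,
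\begin{equation}\label{margin}
\rho^2\ricc\geq\delta\eps\,g_\eps\qquad\text{for }1\leq t\leq1/\eps .
\end{equation}
We write $\LL=\rho^2\Delta_{g_\eps}$.

\smallskip
\emph{Step 2: an approximate solution.} The equation
\begin{equation}\label{ode}
\ddot y+(1-2\delta\eps)\dot y=\lambda(\eps t)\,y
\end{equation}
has a positive solution on $[1,1/\eps]$ with $y(1)=1$ and $-\dot y/y=\mu+O(\eps)$. To see this, note that $d=-\dot y/y-\mu$ must solve
$$
\dot d=(2\mu-1+2\delta\eps+d)\,d+\eps(2\delta\mu-\partial_s\mu).
$$
For a suitable $C$, the interval $|d|\leq C\eps$ is invariant as $t$ decreases. So it suffices to take $d(1/\eps)=0$. By \eqref{lap} and \eqref{corr},
\begin{equation}\label{approx}
\LL\big(y(\psi+\eps\xi_1)\big)=O(\eps^2y).
\end{equation}

\smallskip
\emph{Step 3: matching with the dipole.} Let $T=1/(8\eps)$. Let $U$ be harmonic between $\Sigma$ and $\{t=2T\}$, with boundary values $z$ and $0$. As before, $U$ is independent of $\theta$ and odd, with $0\leq U\leq1$ for $z\geq0$. For $1\leq t\leq2T$ the cross-sections are round, so $U=\sum_{l\text{ odd}}y_l(t)P_l(z)$. The number $\alpha=y_1(1)$ stays between two positive constants as $\eps\to0$. This follows from the Harnack inequality in $\{z>0\}$, since there $U$ dominates the solution that vanishes on a fixed sphere outside $\Sigma$.

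Let $\mu_*=3/\sqrt{c_1}$. Then $\mu\leq1+\sqrt\lambda\leq\mu_*-2$ for $s\leq\frac14$, whereas the eigenvalues with $l\geq3$ exceed $\mu_*^2$. The maximum principle gives $|y_l(t)|\leq|y_l(1)|e^{-\mu_*(t-1)}$ for $l\geq3$. Hence $\|U-y_1z\|_{L^2(\Sp)}\leq Ce^{-t}y$.

Both $y_1$ and $y$ solve \eqref{ode}, and $y_1(2T)=0$. Therefore
$$
\frac{y_1(t)}{y(t)}=\alpha\frac{J(t)}{J(1)},\qquad J(t)=\int_t^{2T}e^{-(1-2\delta\eps)t'}y(t')^{-2}\,dt' .
$$
The logarithmic derivative of the integrand is at least $2$, so $1-J(t)/J(1)\leq Ce^{-2(2T-t)}$. With interior estimates, we conclude that
$$
U=\alpha y\,\big(z+O(e^{-T})\big)\qquad\text{for }|t-T|\leq1 .
$$
Let $U_0$ be equal to $U$ for $t\leq T$ and to $\alpha y(\psi+\eps\xi_1)$ for $t\geq T+1$, interpolated by a cutoff in $t$. By \eqref{approx}, the error $E=\LL U_0$ is $O(\eps^2y)$. It is odd, and it vanishes for $t\leq T$.

\smallskip
\emph{Step 4: moving the error away from the critical points.} For $\Lambda>0$ let
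$$
V=\Lambda\,\vartheta\big(\Lambda(\psi_s^2+|\nabla\psi_s|_{h_s}^2)-2\big).
$$
We claim that, uniformly in $s\in[0,1]$,
\begin{equation}\label{coer}
\inf_{v\text{ odd}}\frac{\int(1+V)|\nabla v|_{h_s}^2\,dz\,d\theta}{\int v^2\,dz\,d\theta}\longrightarrow\infty\qquad\text{as }\Lambda\to\infty .
\end{equation}
The infimum is continuous in $s$ and monotone in $\Lambda$. By Dini's theorem we may therefore fix $s$. If the infimum stayed bounded, Rellich's theorem would give an odd $v\neq0$ in $H^1$ whose gradient vanishes outside the set $\{\psi_s=0,\ \nabla\psi_s=0\}$. For an eigenfunction on a closed surface this set is finite \cite{cheng}. So $v$ would be constant, which is impossible.

On $\mathcal C=\{T-1\leq t\leq1/\eps\}$ we consider, for odd $v$, the problem
\begin{equation}\label{lin}
\LL v+\dv_H(V\nabla_Hv)=E,\qquad v|_{\partial\mathcal C}=0 .
\end{equation}
For $\hat v=v/y$ it reads
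$$
\partial_t^2\hat v+b_1\partial_t\hat v+b_2\hat v+e^{-\eps\omega}\dv_{h_s}\big((1+V)\nabla_{h_s}\hat v\big)=E/y ,
$$
where $|b_1|,|b_2|\leq C_0$, with $C_0$ independent of $\eps$ and $\Lambda$. Fix $\Lambda$ so that the infimum in \eqref{coer} exceeds $2(1+C_0+C_0^2)$. For small $\eps$, the function $e(t)=\int\hat v^2\,dz\,d\theta$ then satisfies
$$
\tfrac12\ddot e\geq e-\|E/y\|_{L^2(\Sp)}\sqrt e .
$$
At a maximum point of $e$ this gives $\sqrt e\leq\sup_t\|E/y\|_{L^2(\Sp)}$. In particular \eqref{lin} has at most one odd solution. The operator commutes with the antipodal map, so the Fredholm alternative provides one. By local elliptic estimates, $v=O(\eps^2y)$.

Let $\chi(t)$ be a cutoff which vanishes near $\partial\mathcal C$ and equals $1$ on $[T,1/\eps-1]$. Put $U_1=U_0-\chi v$. Let $E'$ be equal to $\LL(\chi v)-\chi\LL v$ for $t\leq T$, and to $0$ for $t\ge T$. As $E'$ is odd, it has mean zero on each cross-section. So we may define the tangential vector field
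$$
X=\chi V\nabla_Hv-\nabla_H\Delta_H^{-1}E'=O(\eps^2y).
$$
It is supported in the interior of $\mathcal C$, and
\begin{equation}\label{div}
\LL U_1=\dv_HX\qquad\text{for }t\leq1/\eps-1 .
\end{equation}
On the support of $X$, either $\psi^2+|\nabla\psi|^2\geq1/\Lambda$ or $\psi=z$. On $\mathcal C$ we have
$$
\rho^2|\nabla U_1|^2=\alpha^2y^2\big(\mu^2\psi^2+|\nabla\psi|^2+O(\eps)\big).
$$
Hence $\rho|\nabla U_1|\geq y/C$ on the support of $X$.

\smallskip
\emph{Step 5: absorbing the error into the metric.} Let $Y=-\rho^{-2}X$ and $\mathbf n=\nabla U_1$. With products taken in $g_\eps$, define
$$
A=I+\frac{Y\otimes\mathbf n+\mathbf n\otimes Y}{|\mathbf n|^2}-\frac{\langle Y,\mathbf n\rangle}{|\mathbf n|^4}\,\mathbf n\otimes\mathbf n ,
$$
and $A=I$ outside the support of $X$. Then $A$ is smooth and symmetric, $A=I+O(\eps^2)$, and $A\mathbf n=\mathbf n+Y$. In dimension three, the metric $g=(\det A)\,g_\eps(A^{-1}\cdot,\cdot)$ satisfies
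$$
\Delta_gU_1\,dV_g=\dv_{g_\eps}(A\nabla U_1)\,dV_{g_\eps}.
$$
By \eqref{div}, $U_1$ is $g$-harmonic between $\Sigma$ and $\{t=1/\eps-1\}$.

Passing from $g_\eps$ to $g$ changes $\rho^2\ricc$ by $O(\eps^2)$, and only inside $\mathcal C$. So $g$ has $\ricc\geq0$, by \eqref{margin}. It is invariant under $x\mapsto-x$. Near $t=1/\eps$ its cross-sections are round, with $a'=\sqrt{c_1}\,e^{-\delta}(1-\delta\eps)$. We close it with aperture $c_1e^{-4\delta}$.

Finally, let $\varphi$ be $U_1$, cut off by $\chi_0$ near $\Sigma$ and cut off again in $1/\eps-2\leq t\leq1/\eps-1$. This is a truncated dipole. Since $\mu\geq N$ for $s\geq\frac12$, we have $y(1/\eps)\leq Ce^{-N/(2\eps)}$. The integral in \eqref{small} is therefore at most $Ce^{(j+1-N/2)/\eps}$, which tends to zero.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection*{The construction}
We treat two cases together:
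\begin{itemize}
\item[(I)] $\Phi_j(r)=\Phi(3r)$, with $\Phi$ as in Theorem \ref{teo1}(b);
\item[(II)] $\Phi_j(r)=r^j$.
\end{itemize}
Start from a rotationally symmetric conical metric with aperture $\frac1{16}$. At stage $j\geq1$ we have a conical metric, and we apply Section \ref{sec-dip} to it. Take $R$ so large that $\{t\geq-1\}$ lies in $\{|x|\geq j\}$ and beyond everything constructed at earlier stages. Choose $\eps$, then a function $q=q_j$ (specified below), and then $L$ as in Proposition \ref{prop-gain}. Extend the metric by Proposition \ref{prop-cyl} in case (I), and by Proposition \ref{prop-pump} in case (II).

In the limit we obtain a smooth metric $g$ on $\RR^3$ with $\ricc\geq0$, invariant under $x\mapsto-x$. We also obtain pairs $(f_j,\varphi_j)$, supported in pairwise disjoint annuli, such that
\begin{equation}\label{key}
\int\varphi_jf_j\,dV\geq j\int|\Delta\varphi_j|\,\Phi_j(|x|)\,dV>0,\qquad\int\varphi_j\,dV=0 .
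\end{equation}
Everywhere, $g$ is within a factor $2$ of a metric of the form $d\rho^2+\rho^2h_t$, with $d\rho=d|x|$. Hence $g$ is complete, and the distance from the origin satisfies $r\leq2|x|$.

In case (II), by \eqref{sum} and Proposition \ref{prop-pump}, each stage decreases the aperture as little as we wish. We keep all apertures above $\frac1{32}$. Since $\rho\geq|x|$, the volume form of $g$ is then at least a fixed positive multiple of the Euclidean one. So $g$ has Euclidean volume growth.

\begin{proof}[Proof of Theorem \ref{teo1}{\rm(b)} and Theorem \ref{teo2}{\rm(a)}]
Let $\tilde k$ be a smooth function with $k(3r+1)\leq\tilde k(r)\leq k(3r)$, obtained by mollification. Take $q_j=\tilde k(|x|)$. Then $\int^\infty q_je^t\,dt=\infty$, as required. Let $f=\sum f_j$.

In case (I), take the product with a flat torus $\mathbb T^{n-3}$ of diameter at most $1$, and regard all functions as functions on the product. In both cases $r\leq3|x|$ for $|x|\geq1$. So $0\leq f\leq k(r)$.

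Suppose that $\Delta u=f$, where $u=O(\Phi(r))$ in case (I), or $u$ has polynomial growth in case (II). Then $|u|\leq C\Phi_j(|x|)$ on $\{|x|\geq1\}$ for all large $j$, with $C$ independent of $j$. Therefore
$$
\int\varphi_jf_j=\int\varphi_j\,\Delta u=\int u\,\Delta\varphi_j\leq C\int|\Delta\varphi_j|\,\Phi_j(|x|).
$$
This contradicts \eqref{key} for $j>C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}{\rm(b)}]
Let $M=(\RR^3,g)$ be the manifold of case (II) with $k\equiv1$. Let $\mathcal P$ be the space of smooth functions of polynomial growth on $M$. For $\mathbf a=(a_j)\in\ell^\infty$ put $f_{\mathbf a}=\sum a_jf_j$. If $f_{\mathbf a}\in\Delta\mathcal P$, the computation above gives $|a_j|\leq C/j$ for large $j$. The quotient of $\ell^\infty$ by the null sequences has uncountable dimension. Hence so does the image of $\mathbf a\mapsto f_{\mathbf a}$ in $C^\infty(M)/\Delta\mathcal P$.

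The product $M\times\RR^{n-3}$, with points $(x,x')$, has $\ricc\geq0$ and Euclidean volume growth. Suppose that $u$ has polynomial growth on it and $\Delta u=f_{\mathbf a}(x)$. Applying \eqref{grad} to $u$ and then to $\partial u/\partial x_i'$, we see that $\Delta_{x'}u$ is a harmonic function of polynomial growth. Moreover,
$$
f_{\mathbf a}-(\Delta_{x'}u)(\cdot,0)=\Delta_M\,u(\cdot,0)\in\Delta\mathcal P .
$$
By \cite{cm}, under $\ricc\ge0$ the harmonic functions of growth at most $d$ form a finite-dimensional space for each $d$. So the classes of those $f_{\mathbf a}$ which admit such a $u$ lie in a space of countable dimension. Hence some $f_{\mathbf a}$ admits none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Use case (II) for the first statement and case (I) for the second. Take $q_j=\delta_je^{-t/2}$ with $0<\delta_j\leq1$, and let $f=\sum f_j$. In each almost splitting region replace $g$ by
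$$
\tilde g=(1+f)\big(d\rho^2+c\rho^2Q^{-1}dz^2\big)+c\rho^2Q\,d\theta^2 .
$$
The support of $f_j$ lies in $\{\frac14\leq z\leq\frac12\}$. There the coefficients of $\rho^{-2}g$ and of its inverse, in the coordinates $(t,z,\theta)$, are bounded in $C^2$ independently of $L$. So $\rho^2\ricc$ changes by at most $C\delta_je^{-t/2}$. Since $\eta\geq(1+t)^{-3/2}$, Lemma \ref{lem-ric} allows us to fix $\delta_j$, before choosing $L$, so that $\tilde g$ has $\ricc\geq0$. Completeness, the bound $r\leq2|x|$ and the volume growth are preserved.

We have $dV_{\tilde g}=(1+f)\,dV_g$. Where the metric was changed, $\varphi_j$ is independent of $\theta$. By the conformal invariance of the Dirichlet integral in the two variables $(\rho,z)$,
$$
\Delta_{\tilde g}\varphi_j\,dV_{\tilde g}=\Delta_g\varphi_j\,dV_g .
$$
If $\Delta_{\tilde g}u=1$, the second part of \eqref{key} gives
$$
\int\varphi_jf_j\,dV_g=\int\varphi_j\,dV_{\tilde g}=\int u\,\Delta_g\varphi_j\,dV_g .
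$$
As before, the first part of \eqref{key} rules out the stated growth of $u$.
\end{proof}

\section{Surfaces}\label{sec-surf}

\begin{proof}[Proof of Proposition \ref{prop-surf}]
On a flat cylinder, integrate twice the mean of $f$ over the circles, and convolve the remainder with the exponentially decaying part of the Green's function. For a flat M\"obius band, lift to the cylinder and average.

In all other cases $M$ is conformal to $\mathbb C$ and has total curvature $2\pi\alpha$, with $0\leq\alpha\leq1$, by the theorems of Cohn-Vossen and Huber. Let $|f|\leq C(1+r)^d$ with $d\in\mathbb N$, and take $v_j$ as in \eqref{vj}. Then $|v_j|\leq C2^{j(d+1)}r$, and $v_j$ is harmonic in $B_{2^{j-1}}$ for $j\ge1$.

\smallskip
\emph{Case 1: $\alpha<1$.} Let $\xi$ be a conformal coordinate with $\xi(p)=0$. By \cite{lt}, $\log r/\log|\xi|\to1-\alpha$ at infinity. So $r^{1/2}\leq|\xi|\leq r^C$ for large $r$. For large $j$, the function $v_j$ is thus harmonic and bounded by $C2^{j(d+2)}$ in the disc $|\xi|<2^{j/3}$. Let $N=3(d+3)$, and let $T_j$ be the Taylor polynomial of $v_j$ of degree $N-1$. It is harmonic on $M$, and
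$$
|v_j-T_j|\leq C2^{-j}|\xi|^N\qquad\text{on }M .
$$
For $|\xi|\leq\frac122^{j/3}$ this is Cauchy's estimate. Outside that disc, $v_j$ and $T_j$ satisfy the bound separately. Setting $T_j=0$ for the finitely many remaining $j$, we get the solution $u=\sum(v_j-T_j)$.

\smallskip
\emph{Case 2: $\alpha=1$.} Now the diameter of $\partial B_R$ is $o(R)$ \cite{sst}. If $v$ is harmonic in $B_{4R}$, the maximum principle and \eqref{grad} give
$$
\operatorname{osc}_{B_R}v\leq o(R)\sup_{B_{2R}}|\nabla v|\leq4^{-d-3}\operatorname{osc}_{B_{4R}}v
$$
for $R\geq R_0$. By iteration, $|v_j|\leq C2^{-j}(1+r)^{d+3}$ in $B_{2^{j-1}}$. Outside this ball the same bound follows from \eqref{vj}. Hence $u=\sum v_j$ is a solution of polynomial growth.
\end{proof}

\end{document}
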